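\documentclass[11pt,a4paper]{article}
\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ma}{\mathcal}
\newcommand{\mr}{\mathscr}

\begin{document}

\title{Degenerate Tur\'an densities of sparse hypergraphs:\\ a short proof that the Brown--Erd\H{o}s--S\'os limit exists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $f_r(n,v,e)$ be the largest size of an $r$-uniform hypergraph on $n$ vertices in which no $e$ edges span at most $v$ vertices. Delcourt and Postle, and Shangguan, proved that $f_r(n,er-2(e-1),e)/n^2$ converges for all fixed $r,e\ge 3$. Their proofs rest on the theory of conflict-free hypergraph matchings. We give a short proof from first principles. The upper bound is a single induction on $n$. For the lower bound we construct approximate Steiner systems of large girth directly, using no probabilistic tool beyond the inequalities of Markov and Chebyshev.
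\end{abstract}

\section{Introduction}
This note concerns a problem of Brown, Erd\H{o}s and S\'os \cite{BES} on sparse hypergraphs. We first fix the notation.

An {\it $r$-graph} is a family of $r$-element subsets, called {\it edges}, of a finite vertex set. We write $V(\ma S)$ for the union of a family $\ma S$ of edges. An $r$-graph is {\it $\mr G_r(v,e)$-free} if $|V(\ma S)|>v$ for every subfamily $\ma S$ of exactly $e$ edges, and $f_r(n,v,e)$ is the largest size of such an $r$-graph on $[n]=\{1,\ldots,n\}$. Brown, Erd\H{o}s and S\'os showed that $f_r(n,er-(e-1)k,e)=\Theta(n^k)$ for fixed $r>k\ge 2$ and $e\ge2$, and they made the following conjecture.

\begin{conjecture}[see \cite{BES}]\label{con:bes}
For each $e\ge 3$, the sequence $f_3(n,e+2,e)/n^2$ converges.
\end{conjecture}

The case $e=3$ is due to Glock \cite{Glock}, and the case $e=4$ to Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko \cite{GJKKLP}. Delcourt and Postle \cite{DP} then proved Conjecture \ref{con:bes} for all $e$. Shangguan and Tamo \cite{ST} asked the same question for all $r>k\ge2$. Later work has mainly been directed at the values of the limits, see e.g.\ \cite{GKLPS,LS}. According to Camelo, Wang and Zhao \cite{CWZ}, these have been determined by Chao, Huang and Liu whenever $r\ge4$ or $e$ is odd. The remaining values are found in \cite{CWZ}, which takes the results of \cite{DP,GJKKLP} as input.

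Our purpose is to give a simpler proof of the following theorem of Shangguan \cite{Sh}. It was obtained independently by Delcourt and Postle, who outline in \cite{DP} how their argument extends to $r\ge4$.

\begin{theorem}\label{thm:main}
For all integers $r\ge3$ and $e\ge3$, the sequence $f_r(n,er-2(e-1),e)/n^2$ converges as $n\to\infty$.
\end{theorem}

Fix $r,e\ge3$ and write $f(n)=f_r(n,er-2(e-1),e)$. For a family $\ma S$ of sets of a common size $s$, put
$$\rho(\ma S)=|V(\ma S)|-(s-2)|\ma S|.$$
Thus a single edge has $\rho=2$, and an $r$-graph is $\mr G_r(er-2(e-1),e)$-free, or {\it free} for short, if and only if $\rho(\ma S)\ge3$ for every subfamily $\ma S$ of exactly $e$ edges. Call $\ma S$ {\it dense} if it is nonempty and $\rho(\ma S)\le1$. Call an $r$-graph {\it admissible} if it is free and has no dense subfamily of fewer than $e$ edges. Let
$$\pi=\sup\left\{\frac{|\ma F|}{m(m-1)}:\ m\ge r,\ \ma F\text{ is an admissible $r$-graph on $m$ vertices}\right\}.$$
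A single edge shows that $\pi\ge\frac1{r(r-1)}$. Also $\pi$ is finite, since in a free $r$-graph every pair of vertices lies in fewer than $e$ edges. Theorem \ref{thm:main} is therefore immediate from the next lemma.

\begin{lemma}\label{lem:main}
$\displaystyle\limsup_{n\to\infty}\frac{f(n)}{n^2}\le\pi\le\liminf_{n\to\infty}\frac{f(n)}{n^2}.$
\end{lemma}

This division of the problem comes from \cite{GJKKLP,DP}. The simplest earlier proof known to us is that of \cite{DP}. Like the proof in \cite{Sh}, it has three layers, and we simplify each of them.

First, both papers pass from a nearly extremal $r$-graph to an admissible subhypergraph, and show that it has many vertices and no smaller density. We keep the idea of Delcourt and Postle of deleting the vertices of a maximal dense subfamily, and our count of the lost edges is a short form of the structural lemmas in \cite{DP,Sh}. However, we prove the inequality $f(n)\le\pi n^2+en$ by induction, so that neither the order nor the density of a subhypergraph has to be followed.

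Second, both papers quote the lower bound from \cite[Corollary 3.2]{GJKKLP}. There, copies of an admissible $r$-graph are packed by building a system of conflicts and checking four degree and codegree conditions. We also pack copies, but simply put one on each block of an approximate Steiner system of large girth.

The third layer, and by far the longest, is the conflict-free matching theorem of \cite{DPmatch,GJKKL} on which that lower bound depends. It is proved by the nibble method or by tracking a random greedy process. We do not use it. Instead we take a sparse random family of blocks and scan it once, accepting every block with exactly the same probability. The events that can obstruct a block are exactly independent, so there are no error terms to track.

The devices in this last step have precedents. Random sparsification to remove short cycles is used in \cite{DPmatch}, and tree-like dependence underlies Spencer's proof \cite{Spencer} of R\"odl's packing theorem. The acceptance rule is borrowed from online matching in graphs, see Ezra, Feldman, Gravin and Tang \cite{EFGT} and especially Kulkarni, Liu, Sah, Sawhney and Tarnawski \cite[Section 2]{KLSST}, who combine it with sparsification. Our observation is that this rule handles the girth condition as well.

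Section \ref{sec:proof} contains the whole proof. The two inequalities of Lemma \ref{lem:main} are proved in Subsections \ref{sub:first} and \ref{sub:second}, and the Steiner systems are constructed in Subsection \ref{sub:packing}.

\section{Proof of Lemma \ref{lem:main}}\label{sec:proof}

\subsection{The first inequality}\label{sub:first}

The first inequality follows from a bound that holds for every $n$.

\begin{lemma}\label{lem:upper}
Every free $r$-graph $\ma F$ on $n\ge0$ vertices satisfies $|\ma F|\le\pi n^2+en$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $\ma F$ is empty or admissible, then $|\ma F|\le\pi n^2$. Otherwise, among the dense subfamilies with fewer than $e$ edges choose a largest one, $\ma S$. Put $X=V(\ma S)$ and $x=|X|\ge r$, and let $\ma I$ consist of the edges of $\ma F\setminus\ma S$ that meet $X$.

Join two members of $\ma I$ if they share a vertex outside $X$, and let $\ma K$ be a component of the resulting graph. Add the members of $\ma K$ to $\ma S$ one at a time, so that each after the first is joined to an earlier one. The first brings at most $r-1$ new vertices and each later one at most $r-2$, so $\rho\le\rho(\ma S)+1\le2$ at every stage. As $\ma F$ is free, the number of edges never reaches $e$. The choice of $\ma S$ now gives $\rho(\ma S\cup\ma K)>\rho(\ma S)$, that is, $|V(\ma K)\setminus X|>(r-2)|\ma K|$. The sets $V(\ma K)\setminus X$ are disjoint for distinct components, so
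$$|\ma I|\le\frac{n-x}{r-2}\le\frac{2(n-x)}{r-1}\le2\pi x(n-x),$$
where we used $r\ge3$, $x\ge r$ and $\pi\ge\frac1{r(r-1)}$. Applying the induction hypothesis to the edges that avoid $X$, we obtain
\[|\ma F|\le\pi(n-x)^2+e(n-x)+2\pi x(n-x)+e\le\pi n^2+en.\qedhere\]
\end{proof}

\subsection{The packing lemma}\label{sub:packing}

Fix $m\ge3$. We call the $m$-subsets of $[n]$ {\it blocks}, and we put $N=\frac{n(n-1)}{m(m-1)}$. The following statement was first proved in \cite{BW,GKLO} for $m=3$ and in \cite{DPmatch,GJKKL} for all $m$. The latter papers obtain a polynomially small error term, which we do not need.

\begin{lemma}\label{lem:packing}
Let $0<\epsilon<1/5$. For all sufficiently large $n$ there is a family $\ma P$ of at least $(1-5\epsilon)N$ blocks such that $\rho(\ma S)\ge3$ whenever $\ma S\subseteq\ma P$ and $2\le|\ma S|\le e$.
\end{lemma}

A {\it conflict} is a family $\ma C$ of blocks that is inclusion-minimal subject to $2\le|\ma C|\le e$ and $\rho(\ma C)\le2$. We must find a large family containing no conflict. Since $\rho(\{A,B\})=4-|A\cap B|$, two blocks form a conflict exactly when they share at least two vertices.

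We begin with a routine deletion argument. It is essential that $w$ does not depend on $d$.

\begin{lemma}\label{lem:sparse}
There is a positive integer $w=w(m,e,\epsilon)$ such that, for all fixed integers $d\ge\binom m2\epsilon^{-3}$ and $L\ge2$ and all sufficiently large $n$, some family $\ma R$ of at least $(1-4\epsilon)dN$ blocks has the following properties:
\begin{itemize}
\item[{\rm(i)}] every pair of vertices lies in at most $d$ blocks of $\ma R$;
\item[{\rm(ii)}] for every $B\in\ma R$ we have $\sum_{\ma C}d^{1-|\ma C|}\le w$, the sum being over the conflicts $\ma C$ with $B\in\ma C\subseteq\ma R$;
\item[{\rm(iii)}] $\ma R$ has no dense subfamily of at most $L$ blocks.
\end{itemize}
\end{lemma}

\begin{proof}
Choose each block independently with probability $(1-\epsilon)d/\binom{n-2}{m-2}$, so that $(1-\epsilon)dN$ blocks are chosen on average. Delete every chosen block that contains a pair violating (i), or violates (ii), or lies in a subfamily violating (iii). What remains satisfies (i)--(iii), so it suffices to show that each rule deletes at most $\epsilon dN$ blocks on average.

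Given that $B$ is chosen, the number of other chosen blocks through a fixed pair in $B$ is binomial, with mean and variance at most $(1-\epsilon)d$. By Chebyshev's inequality it is at least $d$ with probability at most $1/(\epsilon^2d)$. So the first rule deletes $B$ with conditional probability at most $\binom m2/(\epsilon^2d)\le\epsilon$.

For $t\in\{1,2\}$ there are $O(n^{(m-2)j+t})$ families of $j$ blocks with $\rho\le t$. The expected number of them that are entirely chosen is thus at most $c_jd^jn^t$, where $c_j$ depends only on $m$ and $j$. Taking $t=2$, we see that the sums in (ii), added over all chosen $B$, have expected total at most $dn^2\sum_{j\le e}jc_j$. By Markov's inequality the second rule deletes on average at most $w^{-1}dn^2\sum_{j\le e}jc_j$ blocks. As $n^2\le m^2N$, this is at most $\epsilon dN$ for a suitable $w=w(m,e,\epsilon)$. Taking $t=1$, we see that the third rule deletes on average at most $n\sum_{j\le L}jc_jd^j=o(N)$ blocks.
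\end{proof}

Fix an integer $d\ge\binom m2\epsilon^{-3}$ so large that
\begin{equation}\label{eq:d}
\epsilon^{\binom m2}4^{-w}\ge1/d.
\end{equation}
Put $\Delta=ewd^{e-1}$ and $L=(\Delta+1)^\Delta$, and take $\ma R$ from Lemma \ref{lem:sparse}. For the rest of this subsection all blocks and conflicts lie in $\ma R$.

By (ii), each block lies in at most $wd^{e-1}$ conflicts, and so shares a conflict with at most $\Delta$ other blocks. Colour the blocks greedily with $0,1,\ldots,\Delta$ so that the members of each conflict have distinct colours. Order the blocks by increasing colour, breaking ties arbitrarily. If $B$ is the last member of a conflict, we say that the conflict {\it ends at} $B$, and we call its other members {\it parents} of $B$. Let $\ma U(B)$ consist of $B$, its parents, their parents, and so on. A block of colour $i$ has at most $\Delta$ parents, all of smaller colour, so induction on $i$ gives $|\ma U(B)|\le(\Delta+1)^i\le L$.

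The next lemma is the source of independence. Its proof is a standard uncrossing argument (compare \cite[Lemma 2.3]{CWZ}).

\begin{lemma}\label{lem:structure}
Two distinct conflicts ending at a block $B$ have only $B$ in common. Moreover, if $A,A'$ are distinct parents of $B$ and $\ma U(A)\cap\ma U(A')\ne\emptyset$, then $A\cap B=A'\cap B$ and this set is a pair.
\end{lemma}

\begin{proof}
All families in this proof lie in $\ma U(B)$, so by (iii) the nonempty ones have $\rho\ge2$. Call such a family {\it tight} if $\rho=2$. Single blocks and conflicts are tight. Since $V(\ma S\cap\ma T)\subseteq V(\ma S)\cap V(\ma T)$, we have
$$\rho(\ma S\cup\ma T)+\rho(\ma S\cap\ma T)\le\rho(\ma S)+\rho(\ma T).$$
This gives (a) below, and (b) follows from (a) and the minimality of conflicts.
\begin{itemize}
\item[(a)] If two tight families share a block, then their union and intersection are tight.
\item[(b)] A tight family that contains two members of a conflict contains the whole conflict.
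\end{itemize}
The first assertion follows from (b). Next, $\ma U(A)$ is tight for every $A\in\ma U(B)$, by (a) and induction along the order: start from $\{A\}$, add the conflicts ending at $A$, and then add $\ma U(P)$ for each parent $P$ of $A$.

Now let $A,A'$ be as in the statement, and let $\ma C\ni A$ and $\ma C'\ni A'$ be conflicts ending at $B$. The family $\ma T=\ma U(A)\cup\ma U(A')$ is tight and does not contain $B$. So (b) gives $\ma C\cap\ma T=\{A\}$ and $\ma C'\cap\ma T=\{A'\}$. In particular $\ma C\ne\ma C'$, and hence $\ma C\cap\ma C'=\{B\}$. The tight family $\ma T\cup\ma C$ contains $A'$ and $B$, so it contains $\ma C'$. This forces $\ma C'=\{A',B\}$, and thus $|A'\cap B|\ge2$. By symmetry $|A\cap B|\ge2$. Both intersections lie in $V(\ma T)\cap B$, which has at most two elements because
\[2\le\rho(\ma T\cup\{B\})=4-|V(\ma T)\cap B|.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:packing}]
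Keep $\ma R$ and its order fixed. Put $p=(1-\epsilon)/d$, and let $\xi_B$, $B\in\ma R$, be independent and uniform on $[0,1]$. Scan the blocks in order. Call $B$ {\it available} if no conflict ending at $B$ has had all its other members accepted, and let $a_B$ be the unconditional probability of this event. {\it Accept} $B$ if it is available and $a_B\xi_B\le p$. The family $\ma P$ of accepted blocks contains no conflict. Since the numbers $a_B$ are not random, whether $B$ is accepted depends only on the variables $\xi_A$ with $A\in\ma U(B)$.

We claim that every block is accepted with probability exactly $p$. Suppose that this holds for the blocks before $B$. The availability of $B$ is independent of $\xi_B$, so it is enough to show that $a_B\ge p$. By (iii), no two blocks share three vertices. Hence $B$ is available unless one of the following events occurs:
\begin{itemize}
\item $E_T$, for a pair $T\subseteq B$: some parent $A$ of $B$ with $A\cap B=T$ is accepted;
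\item $E_{\ma C}$, for a conflict $\ma C$ ending at $B$ with $|\ma C|\ge3$: all members of $\ma C\setminus\{B\}$ are accepted.
\end{itemize}
Split the parents of $B$ into groups: those meeting $B$ in the same pair form one group, and every other parent forms a group by itself. By Lemma \ref{lem:structure}, the outcomes in different groups depend on disjoint sets of variables. If $|\ma C|\ge3$, then by minimality each member of $\ma C\setminus\{B\}$ meets $B$ in at most one vertex and so is a group by itself. By Lemma \ref{lem:structure} it lies in no other conflict ending at $B$. Therefore all the listed events are mutually independent, and
$$\Pr(E_{\ma C})=p^{|\ma C|-1}\le d^{1-|\ma C|}\le1/2.$$
By (i) and the union bound, $\Pr(E_T)\le dp=1-\epsilon$. Using $1-y\ge4^{-y}$ for $0\le y\le1/2$, and then (ii) and \eqref{eq:d}, we get
$$a_B\ge\epsilon^{\binom m2}\prod_{\ma C}\big(1-d^{1-|\ma C|}\big)\ge\epsilon^{\binom m2}4^{-w}\ge\frac1d\ge p.$$
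This proves the claim. The expected size of $\ma P$ is thus $p|\ma R|\ge(1-5\epsilon)N$, and some outcome is at least this large.
\end{proof}

\subsection{The second inequality}\label{sub:second}

\begin{proof}[Proof of the second inequality of Lemma \ref{lem:main}]
Let $\ma F$ be an admissible $r$-graph on $m\ge r$ vertices. Take $\ma P$ from Lemma \ref{lem:packing} and place a copy of $\ma F$ on each of its blocks. Two blocks of $\ma P$ share at most one vertex, so the union $\ma H$ of the copies has $|\ma F||\ma P|$ edges.

To see that $\ma H$ is free, let $\ma S$ consist of $e$ of its edges. Let $B_1,\ldots,B_j$ be the blocks of $\ma P$ containing an edge of $\ma S$, and let $\ma S_i$ be the part of $\ma S$ inside $B_i$. If $j=1$, then $\rho(\ma S)\ge3$ since $\ma F$ is free. If $j\ge2$, then no $\ma S_i$ is dense since $\ma F$ is admissible, and so $|B_i\setminus V(\ma S_i)|\le m-2-(r-2)|\ma S_i|$. As $j\le e$, it follows that
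$$3\le\rho(\{B_1,\ldots,B_j\})\le|V(\ma S)|+\sum_{i=1}^j|B_i\setminus V(\ma S_i)|-(m-2)j\le|V(\ma S)|-(r-2)e=\rho(\ma S).$$
Thus $\ma H$ is free, and $f(n)\ge(1-5\epsilon)\frac{|\ma F|}{m(m-1)}\,n(n-1)$ for all large $n$. Since $\epsilon$ and $\ma F$ were arbitrary, $\liminf_{n\to\infty}f(n)/n^2\ge\pi$. This completes the proofs of Lemma \ref{lem:main} and Theorem \ref{thm:main}.
\end{proof}

\end{document}
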